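\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\wUnif}{\mathrm{wUnif}}

\title[Normal Moore spaces and GCH]{Normal Moore spaces, GCH and a weak uniformization property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E55, 54D15, 54E30}

\begin{document}

\begin{abstract}
In the constructible universe, normal Moore spaces are collectionwise Hausdorff. We show that GCH is consistent with a normal Moore space that is $\aleph_1$-collectionwise Hausdorff but not collectionwise Hausdorff, answering a question of Tall. Such a space can coexist with diamond on every stationary subset of $\omega_2$ and with strong reflection principles. The construction also works at other regular cardinals, including $\omega_1$.
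\end{abstract}

\maketitle

\section{Introduction, background and preliminaries}

Guessing principles tend to turn normality into stronger separation properties. A space is \emph{$\lambda$-collectionwise Hausdorff} ($\lambda$-cwH) if the points of any closed discrete set of size at most $\lambda$ have pairwise disjoint open neighborhoods. The terms ${<}\lambda$-cwH and cwH are defined likewise. Fleissner \cite{Fle74} proved that in $L$ every normal first countable space, and so every normal Moore space, is cwH. His proof is an induction on the size of the closed discrete set. GCH takes care of singular cardinals, and at regular cardinals he uses \emph{diamond for stationary systems}.

At $\omega_1$, Shelah showed that $\diamondsuit^*$ is also sufficient; see \cite{SS00} for a generalization. GCH is not sufficient, even together with $\diamondsuit$. These axioms are consistent with a ladder system on a stationary co-stationary subset of $\omega_1$ having the uniformization property \cite{She77}, and the associated space is a normal Moore space that is not $\aleph_1$-cwH \cite{DS79}. See \cite{Wat90} for more on this circle of problems.

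One cardinal higher, GCH has much stronger consequences. Let $E^\lambda_\mu$ be the set of ordinals below $\lambda$ of cofinality $\mu$, and write $S^2_i$ for $E^{\omega_2}_{\omega_i}$. GCH implies $\diamondsuit(T)$ for every stationary $T\subseteq S^2_0$ \cite{Gre76,She10}. The ladder system space over a non-reflecting stationary subset of $S^2_0$ is a Moore space that is $\aleph_1$-cwH and not cwH, but diamond prevents it from being normal. Uniformization on $S^2_1$ is consistent with GCH by a theorem of Shelah \cite{SK80}, and Zhang \cite{Zha20} showed that $\omega_2$ can be generically supercompact at the same time. Those ladders, however, have length $\omega_1$, and the resulting spaces are not first countable. The following problem is recorded by Tall \cite{Tal90}. As far as we know, it has remained open.

\begin{question}[Tall]\label{tall}
Is it consistent with GCH that there is an $\aleph_1$-cwH normal Moore space that is not cwH?
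\end{question}

We answer it by means of a uniformization property for ladders of length $\omega$ that is weak enough to survive diamond. Throughout, $\kappa$ is a regular uncountable cardinal, and ``almost all'' means all but finitely many.

\begin{definition}
Let $\zeta\le\kappa$. A \emph{ladder system of height $\zeta$} is a sequence $\bar\eta=\langle\eta_\alpha:\alpha\in S\rangle$, where $S\subseteq E^\kappa_\omega\cap(\zeta+1)$ and each $\eta_\alpha:\omega\to\alpha$ is strictly increasing and cofinal. A \emph{bound} for $\bar\eta$ is a function $b:\zeta\to\omega$ such that for every $\alpha\in S$,
\[ b(\eta_\alpha(n))\ge n\quad\text{for almost all }n. \]
The system is \emph{bounded} if it has a bound.
\end{definition}

Two observations will be used repeatedly. A bound remains a bound if its values are increased. Also, the requirement at $\alpha$ depends only on the values of $b$ on a final segment of $\alpha$.

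\begin{definition}
Let $\bar\eta=\langle\eta_\alpha:\alpha\in S\rangle$ be a ladder system of height $\kappa$.
\begin{enumerate}
\item $\bar\eta$ is \emph{locally bounded} if for every $\zeta<\kappa$, the system $\bar\eta\rs(\zeta+1)$ of height $\zeta$ is bounded.
\item A function $g:\kappa\to\omega$ \emph{weakly uniformizes} a coloring $h:\kappa\to2$ if for every $\alpha\in S$ and almost all $n$,
\[ g(\eta_\alpha(n))\ge n\quad\text{or}\quad h(\eta_\alpha(n))=h(\alpha). \]
\item $\wUnif(\bar\eta)$ asserts that every $h:\kappa\to2$ is weakly uniformized by some $g$.
\end{enumerate}
\end{definition}

To answer Question \ref{tall}, it is enough to find a locally bounded, unbounded $\bar\eta$ of height $\omega_2$ satisfying $\wUnif(\bar\eta)$; see Lemma \ref{space}. The following instance of Fleissner's diagonalization shows what such a system must look like under GCH: no single stationary set can witness that it is unbounded.

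\begin{proposition}\label{obstacle}
Suppose that $\wUnif(\bar\eta)$ holds, $T\subseteq S$, and $\diamondsuit(T)$ holds. Then there is $g:\kappa\to\omega$ such that, for stationarily many $\alpha\in T$, $g(\eta_\alpha(n))\ge n$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $\langle d_\alpha:\alpha\in T\rangle$ guess functions from $\kappa$ to $\omega$, and put $I_\alpha=\{n:d_\alpha(\eta_\alpha(n))<n\}$. Define $h:\kappa\to2$ recursively so that, whenever $\alpha\in T$ and $I_\alpha$ is infinite, $h(\alpha)\ne h(\eta_\alpha(n))$ for infinitely many $n\in I_\alpha$. Let $g$ weakly uniformize $h$. Then $I_\alpha$ is finite whenever $g\rs\alpha=d_\alpha$.
\end{proof}

Our main result is the following. The case $\kappa=\omega_2$ gives a positive answer to Question \ref{tall}, without large cardinals.

\begin{theorem}\label{main}
Assume GCH, and let $\kappa$ be regular and uncountable. Assume that $E^\lambda_\omega$ has a non-reflecting stationary subset for every regular $\lambda$ with $\omega_1<\lambda<\kappa$. (This is vacuous if $\kappa\le\omega_2$.) Then there is a countably closed, ${<}\kappa$-distributive, $\kappa^+$-c.c.\ forcing that preserves GCH and adds a metacompact normal Moore space $X$ of size $\kappa$ such that
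\begin{enumerate}
\item $X$ is ${<}\kappa$-cwH and its subspaces of size ${<}\kappa$ are metrizable, and
\item $X$ is not $\kappa$-cwH.
\end{enumerate}
\end{theorem}

The usual uniformization properties contradict diamond on the set that carries the ladders. The weak uniformization property does not.

\begin{theorem}\label{diamond}
In the extension given by Theorem \ref{main}, $\diamondsuit(T)$ holds for every stationary $T\subseteq\kappa$.
\end{theorem}

Hence diamond on every stationary set cannot replace diamond for stationary systems in Fleissner's theorem. For $\kappa=\omega_1$, we see that GCH together with $\diamondsuit(T)$ for all stationary $T\subseteq\omega_1$ does not imply that normal Moore spaces are $\aleph_1$-cwH.

Familiar constructions of first countable $\aleph_1$-cwH spaces that are not cwH use non-reflecting stationary sets or square sequences; see \cite{LL94}. A normal example under GCH requires neither.

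\begin{definition}
We say that $\omega_2$ is \emph{generically supercompact via proper forcing} if for every $\theta$, some proper forcing adds an elementary embedding $j:V\to N$, with $N$ transitive, such that the critical point of $j$ is $\omega_2^V$, $j(\omega_2^V)>\theta$ and $j''\theta\in N$.
\end{definition}

\begin{theorem}\label{reflection}
If a supercompact cardinal is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item GCH, and $\diamondsuit(T)$ for every stationary $T\subseteq\omega_2$,
\item $\omega_2$ is generically supercompact via proper forcing, and
\item some normal Moore space of size $\aleph_2$ is $\aleph_1$-cwH but not cwH.
\end{enumerate}
\end{theorem}

The method comes from \cite{Zha20}, which in turn builds on Shelah's trees of conditions \cite{She77,SK80} and on Magidor's work \cite{Mag82}. We take from it the following scheme. One constructs a coherent tree of conditions that anticipates all possible colors at a limit point, with the ladder at that point fitted to the construction. A master condition is then defined coordinate by coordinate, and it selects a branch as the colors are revealed. The lifting argument for Theorem \ref{reflection} also follows \cite{Zha20,Mag82}.

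The new difficulty is that a ladder of length $\omega$ leaves time to anticipate only countably many colorings, while the conditions have uncountable support. We deal with the remaining coordinates by choosing the ladder points so that all the corresponding functions grow quickly along the ladder. Lemma \ref{growth} makes this possible.

The sections are arranged as follows:
\begin{itemize}
\item Section \ref{setup} defines the space and the forcing, and proves Lemma \ref{growth};
\item Section \ref{proof} shows that the generic ladder system is unbounded, which finishes the proof of Theorem \ref{main};
\item Section \ref{variations} proves Theorems \ref{diamond} and \ref{reflection};
\item Section \ref{questions} lists some problems that remain.
\end{itemize}

\section{Bounded ladder systems and the weak uniformization forcing}\label{setup}

\subsection{The space of a ladder system}

Let $\bar\eta=\langle\eta_\alpha:\alpha\in S\rangle$ have height $\kappa$. As in Hajnal--M\'at\'e \cite{HM75}, think of $(\alpha,n)\in S\times\omega$ as an edge joining $\alpha$ to $\eta_\alpha(n)$. We use the standard device of turning edges into isolated points. The space $X(\bar\eta)$ is the disjoint union of $\kappa$ and $S\times\omega$. Points of $S\times\omega$ are isolated, and the basic neighborhoods of $\gamma<\kappa$ are
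\[ U(\gamma,k)=\{\gamma\}\cup\{(\alpha,n)\in S\times\omega: n\ge k\text{ and }\gamma\in\{\alpha,\eta_\alpha(n)\}\},\qquad k<\omega. \]

\begin{lemma}\label{space}
$X=X(\bar\eta)$ is a metacompact Moore space of size $\kappa$. Moreover:
\begin{enumerate}
\item if $\wUnif(\bar\eta)$ holds, then $X$ is normal;
\item if $\bar\eta$ is locally bounded, then $X$ is ${<}\kappa$-cwH and its subspaces of size ${<}\kappa$ are metrizable;
\item if $\bar\eta$ is not bounded, then $X$ is not $\kappa$-cwH.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma<\alpha<\kappa$, the sets $U(\gamma,k)$ and $U(\alpha,l)$ meet exactly when $\alpha\in S$ and $\gamma=\eta_\alpha(n)$ for some $n\ge\max(k,l)$. In that case they meet only in $(\alpha,n)$. It follows that $X$ is Hausdorff and each $U(\gamma,k)$ is clopen. Let $\mathcal G_k$ consist of the sets $U(\gamma,k)$ for $\gamma<\kappa$, together with the singletons from $S\times\omega$. Then $\langle\mathcal G_k:k<\omega\rangle$ is a development. Every open cover is refined by a family consisting of one basic neighborhood of each $\gamma$ and these singletons. Such a family is point-finite, so $X$ is metacompact.

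(1) Let $A,B$ be disjoint closed sets, let $h$ be the characteristic function of $A\cap\kappa$, and let $g$ weakly uniformize $h$. Choose $f:\kappa\to\omega$ with $f>g$ pointwise, such that for $\alpha\in S$ the defining disjunction holds for all $n\ge f(\alpha)$. If $\gamma=\eta_\alpha(n)$, $h(\gamma)\neq h(\alpha)$ and $n\ge f(\alpha)$, then $f(\gamma)>g(\gamma)\ge n$. Thus $U(\gamma,f(\gamma))$ and $U(\alpha,f(\alpha))$ are disjoint whenever $h(\gamma)\ne h(\alpha)$. Therefore
\[ A\cup\bigcup_{\gamma\in A\cap\kappa}\bigl(U(\gamma,f(\gamma))\setminus B\bigr)\quad\text{and}\quad B\cup\bigcup_{\gamma\in B\cap\kappa}\bigl(U(\gamma,f(\gamma))\setminus A\bigr) \]
are disjoint open sets.

(2) Let $Y\subseteq X$ have size ${<}\kappa$, and choose $\zeta<\kappa$ with $Y\cap\kappa\subseteq\zeta$. From a bound for $\bar\eta\rs(\zeta+1)$ we obtain, as in (1), a function $f$ such that the sets $U(\gamma,f(\gamma))$ for $\gamma<\zeta$ are pairwise disjoint. So $Y$ is a topological sum of first countable regular spaces, each with at most one non-isolated point. Hence $Y$ is metrizable. If $Y$ is closed and discrete, it is separated by the sets $U(\gamma,f(\gamma))\setminus(Y\setminus\{\gamma\})$ for $\gamma\in Y\cap\kappa$ and the singletons of its other points.

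(3) The set $\kappa$ is closed and discrete. If the sets $U(\gamma,f(\gamma))$ for $\gamma<\kappa$ are pairwise disjoint, then $f(\eta_\alpha(n))>n$ whenever $\alpha\in S$ and $n\ge f(\alpha)$. So $f$ is a bound.
\end{proof}

\subsection{Forcing the weak uniformization property}\label{forcing}

Assume GCH. We add the ladder system and the uniformizing functions together, using approximations of a common height.

\begin{definition}
By recursion on $\beta\le\kappa^+$ we define a forcing $R_\beta$. For $\beta<\kappa^+$ we also choose an $R_\beta$-name $\dot h_\beta$ for a function from $\kappa$ to $2$. A condition in $R_\beta$ is a triple $p=(\zeta^p,\bar\eta^p,\bar g^p)$ such that:
\begin{enumerate}
\item $\zeta^p<\kappa$, and $\bar\eta^p=\langle\eta^p_\alpha:\alpha\in S^p\rangle$ is a bounded ladder system of height $\zeta^p$;
\item $\bar g^p=\langle g^p_\nu:\nu\in w^p\rangle$, where $w^p\in[\beta]^{<\kappa}$ and $g^p_\nu:\zeta^p\to\omega$;
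\item for each $\nu\in w^p$, the triple $p\rs\nu=(\zeta^p,\bar\eta^p,\bar g^p\rs\nu)$ belongs to $R_\nu$, and for each $\alpha\in S^p$ it forces
\[ (*)_{\nu,\alpha}\qquad\text{for almost all $n$, }\ g^p_\nu(\eta^p_\alpha(n))\ge n\ \text{ or }\ \dot h_\nu(\eta^p_\alpha(n))=\dot h_\nu(\alpha). \]
\end{enumerate}
We call $\zeta^p$ the \emph{height} and $w^p$ the \emph{support} of $p$. Set $q\le p$ if $\zeta^q\ge\zeta^p$, $\bar\eta^q\rs(\zeta^p+1)=\bar\eta^p$, $w^q\supseteq w^p$, and $g^q_\nu\supseteq g^p_\nu$ for all $\nu\in w^p$. Let $R=R_{\kappa^+}$.
\end{definition}

Note that $R_\nu=\{p\in R_\beta:w^p\subseteq\nu\}$ for $\nu\le\beta$, and that $p\rs\nu\in R_\nu$ for every $p\in R_\beta$.

\begin{lemma}\label{amalgam}
Let $\nu\le\beta\le\kappa^+$, $p\in R_\beta$, and $r\in R_\nu$ with $r\le p\rs\nu$. Let $b$ be a bound for $\bar\eta^r$, and let $w^p\subseteq w\in[\beta]^{<\kappa}$. Define $q$ by $q\rs\nu=r$, $w^q\setminus\nu=w\setminus\nu$, and, for $\mu\in w\setminus\nu$,
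\[ g^q_\mu=\begin{cases} g^p_\mu\cup b\rs[\zeta^p,\zeta^r)&\text{if }\mu\in w^p,\\ b&\text{otherwise.}\end{cases} \]
Then $q\in R_\beta$ and $q\le p,r$.
\end{lemma}

\begin{proof}
We check by induction on $\mu\in[\nu,\beta]$ that $q\rs\mu$ is a condition, and hence extends $p\rs\mu$. Suppose that this holds for some $\mu\in w\setminus\nu$, and let $\alpha\in S^r$. If $\mu\in w^p$ and $\alpha\le\zeta^p$, then $p\rs\mu$ forces $(*)_{\mu,\alpha}$, and so does $q\rs\mu$. Otherwise $g^q_\mu$ agrees with $b$ on a final segment of $\alpha$, and $(*)_{\mu,\alpha}$ holds outright.
\end{proof}

We call $q$ the \emph{amalgam of $r$ and $p$ by $b$ and $w$}. The lemma shows that $R_\nu$ is a complete suborder of $R_\beta$ and that $p\mapsto p\rs\nu$ is a projection. In particular, if $p$ decides a value of $\dot h_\nu$, then $p\rs\nu$ decides it in the same way.

Taking $\nu=0$ and letting $r$ have the same ladders as $p$, we get the following \emph{padding}. Any $p$ can be extended to any larger height $\zeta<\kappa$ and any larger support of size ${<}\kappa$, so that all values of all the functions on $[\zeta^p,\zeta)$ exceed a prescribed integer.

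\begin{lemma}\label{closure}
Each $R_\beta$ is countably closed, ${<}\kappa$-distributive and $\kappa^+$-c.c.
\end{lemma}

\begin{proof}
Let $\langle p_i:i<\theta\rangle$ be decreasing, where $\theta<\kappa$ is a limit ordinal. Its \emph{union} $p$ is obtained by taking the supremum of the heights and the unions of the ladder systems, of the supports, and of the functions at each coordinate. No new ladder is added. Suppose that $p_i$ is the union of its predecessors for every limit $i<\theta$. We show that $p$ is a lower bound.

Let $b_i$ be a bound for $\bar\eta^{p_i}$. Let $b$ agree with $b_0$ below $\zeta^{p_0}$ and with $b_{i+1}$ on $[\zeta^{p_i},\zeta^{p_{i+1}})$. For $\alpha\in S^p$, the least index $i$ with $\alpha\in S^{p_i}$ is not a limit. So $\alpha\le\zeta^{p_0}$, or $\alpha$ lies in an interval $(\zeta^{p_i},\zeta^{p_{i+1}}]$. Thus $b$ is a bound for $\bar\eta^p$. By induction on $\nu$, $p\rs\nu$ is a condition below every $p_i\rs\nu$, since each instance of $(*)_{\nu,\alpha}$ is forced by some $p_i\rs\nu$.

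The case $\theta=\omega$ gives countable closure. Taking unions at limit stages, we can also meet any family of fewer than $\kappa$ dense open sets.

Finally, $\kappa^{<\kappa}=\kappa$. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are $p,p'$ with the same height, the same ladder system, and the same functions on $w^p\cap w^{p'}$. Another induction on the coordinates shows that $(\zeta^p,\bar\eta^p,\bar g^p\cup\bar g^{p'})$ is a common extension.
\end{proof}

We have $|R_\beta|\le\kappa$ for $\beta<\kappa^+$, and $|R|=\kappa^+$. So $R$ preserves cofinalities and GCH. Every nice $R$-name for a subset of $\kappa$ is an $R_\beta$-name for some $\beta<\kappa^+$, and for each $\beta$ there are at most $\kappa^+$ such names. By the usual bookkeeping, we choose the names $\dot h_\beta$ so that
\begin{itemize}
\item every function from $\kappa$ to $2$ in the extension by $R$ is named by some $\dot h_\beta$, and
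\item for unboundedly many $\beta<\kappa^+$, $\dot h_\beta$ is the canonical name of a constant function.
\end{itemize}

Let $H\subseteq R$ be generic and put $H_\nu=H\cap R_\nu$. Let $\bar\eta=\langle\eta_\alpha:\alpha\in S\rangle$ and $g_\nu$ be the unions of the corresponding parts of the conditions in $H$. By padding, each $g_\nu$ has domain $\kappa$ and $\bar\eta$ is locally bounded. By the definition of a condition, $g_\nu$ weakly uniformizes $\dot h_\nu^{H_\nu}$. Hence $\wUnif(\bar\eta)$ holds in $V[H]$.

\subsection{Ordinals outside a countable model}

We use the mutual stationarity theorem of Foreman and Magidor \cite{FM01} in the following form. Let $K$ be a set of regular uncountable cardinals, and let $E_\lambda\subseteq E^\lambda_\omega$ be stationary for each $\lambda\in K$. Then for every sufficiently large regular $\chi$ and every $x\in H(\chi)$, there is a countable $M\prec H(\chi)$ with $x\in M$ such that $\sup(M\cap\lambda)\in E_\lambda$ for all $\lambda\in K\cap M$. For $\kappa\le\omega_2$, only a trivial case of this is needed.

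\begin{lemma}\label{growth}
Let $\kappa$ be as in Theorem \ref{main}. There is $F:[\kappa]^{\le\omega}\times\kappa\to\omega$ with the following property. For every sufficiently large regular $\chi$ and every $x\in H(\chi)$, there are a countable $M\prec H(\chi)$ with $x,F\in M$, and finite sets $z_m\subseteq M\cap\kappa$ for $m<\omega$, such that for every $\xi\in\sup(M\cap\kappa)\setminus M$ and almost all $m$,
\[ F(a,\xi)\ge m\quad\text{for all countable $a\in M$ with }z_m\subseteq a\subseteq\kappa. \]
\end{lemma}

\begin{proof}
Let $K$ be the set of regular uncountable cardinals below $\kappa$. For $\lambda\in K$, fix a non-reflecting stationary $E_\lambda\subseteq E^\lambda_\omega$, taking $E_{\omega_1}=E^{\omega_1}_\omega$. For each $\gamma\in E^\kappa_\omega$, fix a cofinal $C_\gamma\subseteq\gamma$ of order type $\omega$. For each limit $\beta<\kappa$, fix an increasing cofinal map $c_\beta:\cf(\beta)\to\beta$.

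For $\lambda\in K$ and $\iota<\lambda$, there is $e^\lambda_\iota:\iota\to\omega$ such that for every $\gamma\in E_\lambda\cap(\iota+1)$,
\[ (\dagger)\qquad e^\lambda_\iota(\gamma')\ge|C_\gamma\cap\gamma'|\quad\text{for all sufficiently large }\gamma'<\gamma. \]
This is the usual induction along a non-reflecting set. At a successor step, extend the previous function. If $\iota$ is a limit, take a closed cofinal $D\subseteq\iota$ that contains $0$ and is disjoint from $E_\lambda$. For consecutive elements $\varepsilon<\varepsilon'$ of $D$, use $e^\lambda_{\varepsilon'}$ on $[\varepsilon,\varepsilon')$. If $\iota\in E_\lambda$, also increase the value at each $\gamma'$ to at least $|C_\iota\cap\gamma'|$.

Now let $a$ and $\xi$ be given. Suppose that $\beta=\min(a\setminus\xi)$ exists, $\beta>\xi$, and $\lambda=\cf(\beta)$ is uncountable. Let $\iota<\lambda$ be least with $c_\beta(\iota)\ge\xi$. If $\sup(a\cap\lambda)<\iota$, set
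\[ F(a,\xi)=e^\lambda_\iota(\sup(a\cap\lambda)). \]
In all other cases set $F(a,\xi)=0$.

Take a countable $M\prec H(\chi)$ containing $x$, $F$ and the sequence of maps $c_\beta$, such that $\sup(M\cap\lambda)\in E_\lambda$ for all $\lambda\in K\cap M$. Enumerate $M\cap\kappa$ in type $\omega$. Let $z_m$ consist of the first $m$ ordinals in this list and, for each $\lambda\in K$ among them, one element of $M\cap\lambda$ above the first $m$ points of $C_{\sup(M\cap\lambda)}$.

Fix $\xi\in\sup(M\cap\kappa)\setminus M$, and let $\beta=\min((M\cap\kappa)\setminus\xi)$. Since $M\cap\beta\subseteq\xi<\beta$, the cofinality $\lambda$ of $\beta$ is uncountable. So $\lambda\in K\cap M$ and $\gamma=\sup(M\cap\lambda)\in E_\lambda$. Let $\iota$ be least with $c_\beta(\iota)\ge\xi$. As $c_\beta$ maps $M\cap\lambda$ into $M\cap\beta$, we have $\iota\ge\gamma$. Choose $\gamma_0<\gamma$ such that $(\dagger)$ holds for all $\gamma'\in[\gamma_0,\gamma)$.

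For almost all $m$, the set $z_m$ contains $\beta$ and an element of $M\cap\lambda$ that lies above $\gamma_0$ and above $m$ points of $C_\gamma$. Fix such an $m$, and let $a\in M$ be countable with $z_m\subseteq a\subseteq\kappa$. Then $a\subseteq M$, so $\min(a\setminus\xi)=\beta$. Moreover $\gamma'=\sup(a\cap\lambda)$ belongs to $M\cap\lambda$, so $\gamma_0\le\gamma'<\gamma\le\iota$. Hence $F(a,\xi)=e^\lambda_\iota(\gamma')\ge|C_\gamma\cap\gamma'|\ge m$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{space} and Subsection \ref{forcing}, it remains to show that $R$ forces $\bar\eta$ to be unbounded. Let $p\in R$, and let $\dot f$ be a name for a function from $\kappa$ to $\omega$. We will find $q\le p$, $\delta\in S^q$ and $k<\omega$ such that
\[ q\Vdash\dot f(\eta^q_\delta(m))=k\quad\text{for infinitely many }m. \]
Such a $q$ forces that $\dot f$ is not a bound.

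Take $F$, $M$ and $\langle z_m:m<\omega\rangle$ from Lemma \ref{growth}, with $p$, $\dot f$, $R$ and $\langle\dot h_\nu:\nu<\kappa^+\rangle$ in $M$. Let $\delta=\sup(M\cap\kappa)$ and $u=M\cap\kappa^+$. Fix ordinals $\delta_m\in M\cap\kappa$ with supremum $\delta$.

Fix also finite sets $u_0\subseteq u_1\subseteq\cdots$ with union $u$, functions $s_m\in{}^{u_m}2$ and integers $k_m$ such that:
\begin{quote}
for all $t\in{}^u2$ and $k<\omega$, there are infinitely many $m$ with $s_m=t\rs u_m$ and $k_m=k$.
\end{quote}
To arrange this, keep $u_m$ constant on consecutive finite blocks of indices, and in the $n$-th block list all pairs $(s,k)$ with $k\le n$.

\subsection{Constructing the tree of conditions}

We recursively choose ordinals $\zeta_m,y_m$, sets $w_m$, injections $\pi_m:w_m\to\kappa$, and conditions $p^m_s\in R$ for $s\in{}^{u_m}2$. Each of these objects will belong to $M$, and:
\begin{enumerate}
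\item[(a)] $p^m_s$ has height $\zeta_m$ and support $w_m$;
\item[(b)] for all $\nu\le\kappa^+$, if $s\rs\nu=s'\rs\nu$, then $p^m_s\rs\nu=p^m_{s'}\rs\nu$;
\item[(c)] $p^{m+1}_s\le p^m_{s\restriction u_m}$ and $\pi_{m+1}\supseteq\pi_m$;
\item[(d)] $\zeta_m\le y_m<\zeta_{m+1}$ and $\delta_m<\zeta_{m+1}$.
\end{enumerate}
The value $s(\nu)$ anticipates $\dot h_\nu(\delta)$, and $y_m$ will be the $m$-th point of the ladder at $\delta$. By (b) with $\nu=0$, all the conditions $p^m_s$ have the same ladder system $\bar\eta^m$.

Start with $p^0_s=p$ for all $s$, and with any injection $\pi_0\in M$ from $w^p$ to $\kappa$. Suppose that stage $m$ has been reached. Call $(r,y,a)$ an \emph{$m$-witness} if $r\le p^m_{s_m}$, $\zeta_m\le y<\zeta^r$, $\delta_m<\zeta^r$, $a$ is countable with $z_m\subseteq a\subseteq\kappa$, and
\begin{enumerate}
\item[(i)] $r\Vdash\dot f(y)=k_m$,
\item[(ii)] $r\Vdash\dot h_\nu(y)=s_m(\nu)$ for all $\nu\in u_m$,
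\item[(iii)] $g^r_\nu(y)\ge F(a,\pi_m(\nu))$ for all $\nu\in w_m$.
\end{enumerate}
All parameters of this definition lie in $M$. If an $m$-witness exists, call $m$ \emph{active} and choose an $m$-witness $(r_m,y_m,a_m)\in M$. Otherwise let $y_m=\zeta_m$, and by padding choose $r_m\le p^m_{s_m}$ in $M$, of height above $\zeta_m$ and $\delta_m$, with $g^{r_m}_\nu(y_m)\ge m$ for all $\nu\in w_m$.

In both cases, let $\zeta_{m+1}$ and $w_{m+1}$ be the height and support of $r_m$. In $M$, choose an injection $\pi_{m+1}:w_{m+1}\to\kappa$ extending $\pi_m$, and a bound $b_m$ for $\bar\eta^{r_m}$ all of whose values are at least $m$.

Let $s\in{}^{u_{m+1}}2$. If $s\rs u_m=s_m$, put $p^{m+1}_s=r_m$. Otherwise let $\Delta$ be the least element of $u_m$ at which $s$ and $s_m$ differ. By (b),
\[ r_m\rs\Delta\le p^m_{s_m}\rs\Delta=p^m_{s\restriction u_m}\rs\Delta. \]
Let $p^{m+1}_s$ be the amalgam of $r_m\rs\Delta$ and $p^m_{s\restriction u_m}$ by $b_m$ and $w_{m+1}$.

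Thus, for $\nu\in w_{m+1}$, there are two possibilities.
\begin{itemize}
\item If $s$ and $s_m$ agree on $u_m\cap(\nu+1)$, then $p^{m+1}_s\rs(\nu+1)=r_m\rs(\nu+1)$.
\item If not, the function at coordinate $\nu$ of $p^{m+1}_s$ is that of $p^m_{s\restriction u_m}$ followed by $b_m\rs[\zeta_m,\zeta_{m+1})$, or is $b_m$ itself when $\nu\notin w_m$.
\end{itemize}
So the function at coordinate $\nu$ depends only on $s\rs(\nu+1)$, and (b) is preserved. The other requirements are clear.

Put $w=\bigcup_m w_m$ and $\pi=\bigcup_m\pi_m$. By (d), $\eta_\delta=\langle y_m:m<\omega\rangle$ is strictly increasing and cofinal in $\delta$. Let $\bar\eta^*$ be $\bigcup_m\bar\eta^m$ together with the ladder $\eta_\delta$, viewed as a system of height $\delta+1$. It is bounded by any function that agrees with $b_0$ below $\zeta_0$ and with $b_m$ on each $[\zeta_m,\zeta_{m+1})$.

For $t\in{}^u2$, write $p^m_t$ for $p^m_{t\restriction u_m}$. For $\nu\in w$, define $G^t_\nu:\delta+1\to\omega$ by
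\[ G^t_\nu\rs\delta=\bigcup\{g^{p^m_t}_\nu:\nu\in w_m\},\qquad G^t_\nu(\delta)=F(M\cap\kappa,\pi(\nu)). \]
By (b), $p^m_t\rs\nu$ depends only on $t\rs\nu$, and $G^t_\nu$ depends only on $t\rs(\nu+1)$.

\begin{claim}\label{branches}
Let $t\in{}^u2$ and $\nu\in w$. For almost all $m$, either $G^t_\nu(y_m)\ge m$, or else $\nu\in u$ and $p^{m+1}_t\rs\nu\Vdash\dot h_\nu(y_m)=t(\nu)$.
\end{claim}

\begin{proof}
Consider $m$ large enough that $\nu\in w_m$, and that $\nu\in u_m$ if $\nu\in u$. If $t$ and $s_m$ differ somewhere on $u_m\cap(\nu+1)$, then $G^t_\nu(y_m)=b_m(y_m)\ge m$. So suppose that they agree there, in which case $p^{m+1}_t\rs(\nu+1)=r_m\rs(\nu+1)$. If $m$ is not active, then $G^t_\nu(y_m)=g^{r_m}_\nu(y_m)\ge m$. If $m$ is active and $\nu\in u$, then by (ii), $r_m\rs\nu$ forces $\dot h_\nu(y_m)=s_m(\nu)=t(\nu)$.

Finally, suppose that $m$ is active and $\nu\notin u$. Since $\pi_m\in M$ is injective, $\pi(\nu)\notin M$. Since the range of $\pi_m$ is a bounded subset of $\kappa$ that belongs to $M$, we have $\pi(\nu)<\delta$. By (iii) and Lemma \ref{growth}, for almost all such $m$,
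\[ G^t_\nu(y_m)=g^{r_m}_\nu(y_m)\ge F(a_m,\pi(\nu))\ge m.\qedhere \]
\end{proof}

\subsection{Building a master condition}

Let $\sigma\le\kappa^+$ and suppose that $t\rs\sigma$ is given. Say that $r\in R_\sigma$ \emph{follows $t$ up to $\sigma$} if $\zeta^r>\delta$, $\bar\eta^r\rs(\delta+1)=\bar\eta^*$, $w\cap\sigma\subseteq w^r$, and $g^r_\nu\supseteq G^t_\nu$ for all $\nu\in w\cap\sigma$. Such an $r$ extends $p^m_t\rs\sigma$ for every $m$.

\begin{claim}\label{master}
There are $t\in{}^u2$ and $q\in R$ such that $q$ follows $t$ up to $\kappa^+$ and $q\Vdash\dot h_\nu(\delta)=t(\nu)$ for all $\nu\in u$.
\end{claim}

\begin{proof}
By recursion on $\sigma\in u\cup\{\kappa^+\}$, we define a decreasing sequence of conditions $q_\sigma\in R_\sigma$ such that $q_\sigma$ follows $t$ up to $\sigma$. For $\sigma\in u$ we also define $t(\sigma)$, so that $q_\sigma\Vdash\dot h_\sigma(\delta)=t(\sigma)$.

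At stage $\sigma$, let $\rho=\sup(u\cap\sigma)$ and choose $r\in R_\rho$ as follows. If $\sigma=0$, let $r=(\delta+1,\bar\eta^*,\emptyset)$. If $\rho\in u\cap\sigma$, let $r=q_\rho$. Otherwise let $r$ be a lower bound in $R_\rho$ for the countably many conditions chosen so far. In all cases, $r$ follows $t$ up to $\rho$.

Let $b$ be a bound for $\bar\eta^r$. Since $t\rs\sigma$ is already defined, so is $G^t_\nu$ for every $\nu\in w\cap\sigma$. Obtain $r'$ from $r$ by adding the functions
\[ g^{r'}_\nu=G^t_\nu\cup b\rs[\delta+1,\zeta^r),\qquad\nu\in w\cap[\rho,\sigma). \]
We show by induction on $\nu\in[\rho,\sigma]$ that $r'\rs\nu$ is a condition, which then follows $t$ up to $\nu$. Suppose that this holds for some $\nu\in w\cap[\rho,\sigma)$, and let $\alpha\in S^r$. We must check that $r'\rs\nu$ forces $(*)_{\nu,\alpha}$.
\begin{itemize}
\item If $\alpha<\delta$, then $(*)_{\nu,\alpha}$ is forced by $p^m_t\rs\nu$ for large $m$.
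\item If $\alpha>\delta$, then $g^{r'}_\nu$ agrees with $b$ on a final segment of $\alpha$.
\item If $\alpha=\delta$ and $\nu\notin u$, then $g^{r'}_\nu(y_m)\ge m$ for almost all $m$, by Claim \ref{branches}.
\item If $\alpha=\delta$ and $\nu\in u$, then $\nu=\rho$, and $r'\rs\nu=q_\rho$ forces $\dot h_\nu(\delta)=t(\nu)$. By Claim \ref{branches}, for almost all $m$, either $g^{r'}_\nu(y_m)\ge m$ or $q_\rho$ forces $\dot h_\nu(y_m)=t(\nu)$.
\end{itemize}
Here Claim \ref{branches} is applied to any extension of $t\rs\sigma$ to $u$. Thus $r'\in R_\sigma$. If $\sigma\in u$, let $q_\sigma\le r'$ in $R_\sigma$ decide $\dot h_\sigma(\delta)$, and let $t(\sigma)$ be the value decided. If $\sigma=\kappa^+$, let $q=q_\sigma=r'$.
\end{proof}

Take $t$ and $q$ from Claim \ref{master}. Then $q\le p^m_t\le p$ for all $m$, and $\eta^q_\delta=\langle y_m:m<\omega\rangle$. Extending $q$, we may assume that $q\Vdash\dot f(\delta)=k$ for some $k$.

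There are infinitely many $m$ with $s_m=t\rs u_m$ and $k_m=k$. For each of them, the triple $(q,\delta,M\cap\kappa)$ is an $m$-witness: (i) holds by the choice of $k$, (ii) by Claim \ref{master}, and (iii) by the definition of $G^t_\nu(\delta)$. So $m$ is active, and $q\le p^{m+1}_t=r_m$ forces $\dot f(y_m)=k$. This completes the proof of Theorem \ref{main}.\qed

\section{Two strengthenings}\label{variations}

In Section \ref{proof} the ladder was chosen to suit the conditions. In this section the ladder is given in advance, and the conditions must be large on it. We use the following simple observation.

\begin{lemma}\label{avoid}
Let $M\prec H(\chi)$ be countable with $\kappa\in M$, and let $\eta:\omega\to\sup(M\cap\kappa)$ be strictly increasing and cofinal. For every $\Phi:\omega\times\kappa\to\kappa$ in $M$, there are $l<\omega$ and $\gamma\in M\cap\kappa$ such that for all $n$,
\[ \eta(n)<\Phi(l,\gamma)\quad\Longrightarrow\quad n<l\text{ and }\eta(n)<\gamma. \]
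\end{lemma}

\begin{proof}
Choose $\varepsilon\in M\cap\kappa$ of cofinality $\omega$ that is closed under $\Phi$. Let $l$ be the number of $n$ with $\eta(n)<\varepsilon$, which is finite. Since $M\cap\varepsilon$ is cofinal in $\varepsilon$, there is $\gamma\in M\cap\varepsilon$ above these $l$ points. Then $\Phi(l,\gamma)<\varepsilon$, so $l$ and $\gamma$ are as required.
\end{proof}

\subsection{Strengthening I: diamond on every stationary set}

By distributivity, any fewer than $\kappa$ members of a generic filter on $R_\nu$ have a lower bound in that filter.

\begin{proof}[Proof of Theorem \ref{diamond}]
Let $T\subseteq\kappa$ be stationary in $V[H]$. Choose $\nu<\kappa^+$ such that $T$ has an $R_\nu$-name $\dot T$ and $\dot h_\nu$ is the canonical name of a constant function. Conditions place no restriction on the function at coordinate $\nu$, and we read a diamond sequence off it as one does from a Cohen subset of $\kappa$. Let
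\[ A_\delta=\{\gamma<\delta:g_\nu(\delta+\gamma)=0\},\qquad\delta<\kappa. \]
Suppose that $\langle A_\delta:\delta\in T\rangle$ is not a $\diamondsuit(T)$-sequence. Take names $\dot Y,\dot C$ and $p\in H$ with $\nu\in w^p$, such that $p$ forces that $\dot Y\subseteq\kappa$, that $\dot C$ is a club, and that $\dot Y\cap\delta\ne\dot A_\delta$ for all $\delta\in\dot C\cap\dot T$.

For $\gamma<\kappa$, let $D_\gamma$ be the set of $q\in R$ that decide $\dot Y\cap\gamma$ and force some particular ordinal of $(\gamma,\zeta^q)$ into $\dot C$. These sets are open and dense below $p$, and they decrease as $\gamma$ grows.

\begin{claim}\label{sequence}
There are a limit ordinal $\delta\in T$ and a decreasing sequence $\langle p_i:i<\theta\rangle\in V$ of extensions of $p$, with $\theta<\kappa$ and all heights below $\delta$, such that:
\begin{enumerate}
\item $p_i\rs\nu\in H_\nu$ for all $i$;
\item the sequence meets $D_\gamma$ for every $\gamma<\delta$;
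\item if $\delta\in S$, then for every $\mu\ge\nu$ in $\bigcup_i w^{p_i}$, the union $G_\mu$ of the functions $g^{p_i}_\mu$ satisfies $G_\mu(\eta_\delta(n))\ge n$ for almost all $n$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
By distributivity, it suffices to find the sequence in $V[H]$.

Suppose first that $T\setminus S$ is stationary. Choose a decreasing sequence $\langle p_i:i<\kappa\rangle$ in $H$, below $p$, with $p_i\in D_i$. Take a limit $\delta\in T\setminus S$ that is closed under $i\mapsto\zeta^{p_i}$, and let $\theta=\delta$.

Otherwise $T\cap S$ is stationary. It belongs to $V[H_\nu]$, and we work in that model. Let $Q=\{q\in R:q\rs\nu\in H_\nu\}$. Each $D_\gamma\cap Q$ is dense in $Q$ below $p$. Take a countable $M\prec H(\chi)$ containing all these objects, with $\delta=\sup(M\cap\kappa)\in T\cap S$. Let $\langle\delta_i:i<\omega\rangle$ be a sequence in $M\cap\kappa$ with supremum $\delta$. We choose $p_i\in Q\cap M$ for $i<\omega$, starting with $p_0=p$.

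Given $p_i$, for every $l<\omega$ and $\gamma<\kappa$ there is $q_{l,\gamma}\le p_i$ in $D_{\delta_i}\cap Q$, of height at least $\gamma$, such that
\[ g^{q_{l,\gamma}}_\mu(y)\ge l\quad\text{for all }\mu\in w^{p_i}\setminus\nu\text{ and }y\in[\zeta^{p_i},\gamma). \]
Indeed, take $r\in H_\nu$ below $p_i\rs\nu$ of height at least $\gamma$, amalgamate $r$ and $p_i$ by a bound whose values are at least $l$, and extend the result into $D_{\delta_i}\cap Q$. We may take the map $(l,\gamma)\mapsto q_{l,\gamma}$ to be in $M$. Apply Lemma \ref{avoid} to $\eta_\delta$ and $\Phi(l,\gamma)=\zeta^{q_{l,\gamma}}$, and let $p_{i+1}=q_{l,\gamma}$ for the resulting $l,\gamma$. Then $g^{p_{i+1}}_\mu(\eta_\delta(n))\ge n$ whenever $\mu\in w^{p_i}\setminus\nu$ and $\eta_\delta(n)\in[\zeta^{p_i},\zeta^{p_{i+1}})$. This gives (3).
\end{proof}

The sequence from Claim \ref{sequence} determines a value $A\in V$ for $\dot Y\cap\delta$, and each $G_\mu$ has domain $\delta$. Choose $r\in H_\nu$ below all $p_i\rs\nu$, with $\zeta^r\ge\delta+\delta$ and $r\Vdash\delta\in\dot T$. Let $b$ be a bound for $\bar\eta^r$. Obtain $q$ from $r$ by adding the following functions:
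\begin{itemize}
\item a function $g^q_\nu:\zeta^r\to\omega$ extending $G_\nu$, such that for $\gamma<\delta$, $g^q_\nu(\delta+\gamma)=0$ exactly when $\gamma\in A$;
\item $g^q_\mu=G_\mu\cup b\rs[\delta,\zeta^r)$, for each $\mu>\nu$ in $\bigcup_iw^{p_i}$.
\end{itemize}
By induction on $\mu\ge\nu$, $q\rs\mu$ is a condition extending every $p_i\rs\mu$. Indeed, $(*)_{\nu,\alpha}$ is trivial. For $\mu>\nu$, the statement $(*)_{\mu,\alpha}$ is forced by some $p_i\rs\mu$ if $\alpha<\delta$, holds by (3) if $\alpha=\delta$, and holds by the choice of $b$ if $\alpha>\delta$.

Now $q\le p$, and $q$ forces that $\delta\in\dot C\cap\dot T$ and $\dot Y\cap\delta=A=\dot A_\delta$. This is a contradiction.
\end{proof}

\subsection{Strengthening II: generic supercompactness}

To lift an elementary embedding through $R$, we must first add a bound for the whole generic ladder system. The device of adding an object and then trivializing it, so that the two steps together are closed, goes back to Kunen \cite{Kun78}.

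In $V[H]$, let $\mathbb B$ consist of all $b:\zeta\to\omega$, for $\zeta<\kappa$, such that $b$ is a bound for $\bar\eta\rs(\zeta+1)$. Order $\mathbb B$ by extension. Since $\bar\eta$ is locally bounded, any condition can be extended to any larger domain below $\kappa$, with all new values above a prescribed integer. In particular, $\mathbb B$ adds a bound for $\bar\eta$.

\begin{lemma}\label{proper}
The forcing $R*\dot{\mathbb B}$ has a countably closed dense subset $R^+$ of size $\kappa^+$, and $\mathbb B$ is proper in $V[H]$.
\end{lemma}

\begin{proof}
Let $R^+$ consist of the pairs $(p,\check b)$ such that $b:\zeta^p\to\omega$ is a bound for $\bar\eta^p$. Given $(p,\dot b)$, extend $p$ so that it decides $\dot b=\check b$ and $\zeta^p\ge\dom(b)$. Then extend $b$ to $\zeta^p$ using a bound for $\bar\eta^p$. This shows that $R^+$ is dense. Countable closure follows by taking unions in both coordinates.

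In $V[H]$, let $M\prec H(\chi)$ be countable with $\bar\eta\in M$, and let $b_0\in\mathbb B\cap M$. Put $\delta=\sup(M\cap\kappa)$. Let $\eta$ be $\eta_\delta$ if $\delta\in S$, and an arbitrary ladder on $\delta$ otherwise. List the dense open subsets of $\mathbb B$ in $M$ as $\langle D_i:i<\omega\rangle$.

Given $b_i\in M$, choose in $M$ a family of extensions $b_{l,\gamma}\in D_i$ of $b_i$, such that $b_{l,\gamma}$ is defined and at least $l$ on $[\dom(b_i),\gamma)$. Apply Lemma \ref{avoid} to $\Phi(l,\gamma)=\dom(b_{l,\gamma})$, and let $b_{i+1}=b_{l,\gamma}$ for the resulting $l,\gamma$. Then $b=\bigcup_ib_i$ has domain $\delta$, and $b(\eta(n))\ge n$ whenever $\eta(n)\ge\dom(b_0)$. So $b\in\mathbb B$, and $b$ is $(M,\mathbb B)$-generic.
\end{proof}

We also use the absorption property of the L\'evy collapse \cite[Section 14]{Cum10}: if $P$ is countably closed and $|P|\le\lambda=\lambda^\omega$, then $P\times\Coll(\omega_1,\lambda)$ is forcing equivalent to $\Coll(\omega_1,\lambda)$.

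\begin{proof}[Proof of Theorem \ref{reflection}]
Let $\kappa$ be supercompact in a model $V$ of GCH, and let $G\subseteq\Coll(\omega_1,{<}\kappa)$ be generic. In $V[G]$, GCH holds and $\kappa=\omega_2$. Define $R$ there, and let $H\subseteq R$ be generic over $V[G]$. By Theorems \ref{main} and \ref{diamond}, clauses (1) and (3) hold in $V[G][H]$.

For (2), let $\theta\ge\kappa^+$ be a cardinal. Take $j:V\to N$ with critical point $\kappa$, $j(\kappa)>\theta$ and ${}^\theta N\subseteq N$. The model $N[G]$ is closed under $\theta$-sequences in $V[G]$, so it contains $R^+$. Let $\mathbb C=\Coll(\omega_1,[\kappa,j(\kappa)))$.

Over $V[G][H]$, force with $\mathbb B$ to add a bound $b^*:\kappa\to\omega$ for $\bar\eta$, and then force with $\mathbb C$ to add a generic $K$. By absorption, applied in $N[G]$, the forcing $R^+\times\mathbb C$ is equivalent to $\mathbb C$. So $(H,b^*,K)$ can be rearranged into a filter $G^*\subseteq\mathbb C$, generic over $V[G]$, with
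\[ N[G][G^*]=N[G][H][b^*][K]. \]
Call this model $N^*$. The embedding lifts to $j:V[G]\to N^*$.

In $N^*$, define $p^*$ to have height $\kappa$, ladder system $\bar\eta$, support $j''\kappa^+$, and function $g_\nu$ at coordinate $j(\nu)$ for each $\nu<\kappa^+$. Here $\kappa^+$ is computed in $V$. The ladder system is bounded by $b^*$, and the support has size $\aleph_1$ in $N^*$.

Let $p\in H$. Since $\zeta^p<\kappa$ and $|w^p|<\kappa$, the condition $j(p)$ has the same height, ladder system and functions as $p$, with coordinate $\nu$ moved to $j(\nu)$. We claim, by induction on the coordinates, that $p^*$ is a condition in $j(R)$ below every such $j(p)$. Indeed, given $\nu<\kappa^+$ and $\alpha\in S$, choose $p\in H$ with $\nu\in w^p$ and $\alpha\in S^p$. Then $(*)_{j(\nu),\alpha}$ is forced by $j(p)\rs j(\nu)$, and hence by $p^*\rs j(\nu)$.

Force with $j(R)$ below $p^*$ to get $H^*$. Since $j''H\subseteq H^*$, the embedding lifts to $j:V[G][H]\to N^*[H^*]$. It has critical point $\kappa$, $j(\kappa)>\theta$, and $j''\theta\in N^*[H^*]$.

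No countable sequences of ordinals have been added to $V$, so $N^*$ is closed under countable sequences in $V[G][G^*]$. Thus $j(R)$ is countably closed there. The forcing used over $V[G][H]$ is therefore $\mathbb B$ followed by two countably closed forcings. It is proper by Lemma \ref{proper}.
\end{proof}

\begin{remark}
By the standard argument from \cite{FMS88}, the Weak Reflection Principle holds in this model. A stationary $Z\subseteq[\theta]^\omega$ remains stationary after proper forcing, so $j(Z)\cap[j''\theta]^\omega$ is stationary. By elementarity, $Z$ reflects to a set of size $\aleph_1$ containing $\omega_1$. In particular, every stationary subset of $S^2_0$ reflects, and $\square(\lambda)$ fails for every regular $\lambda\ge\omega_2$ \cite{Vel92}.
\end{remark}

\section{Some questions and remarks}\label{questions}

Suppose that $\kappa=\omega_2$ and that the ground model of Theorem \ref{main} satisfies $\diamondsuit^*(\omega_1)$. The forcing adds no subsets of $\omega_1$, so $\diamondsuit^*(\omega_1)$ persists. By \cite{SS00}, every normal first countable space in the extension is then $\aleph_1$-cwH, while some normal Moore space is not $\aleph_2$-cwH. We do not know whether the analogous principle at $\omega_2$ excludes such a space.

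\begin{question}
Does GCH together with $\diamondsuit^*(\omega_2)$ imply that every $\aleph_1$-cwH normal Moore space is $\aleph_2$-cwH?
\end{question}

In the main theorem of \cite{Zha20}, the generic embeddings are added by countably closed forcing. Our argument gives only proper forcing, because of the step $\mathbb B$.

\begin{question}
Can ``proper'' be replaced by ``countably closed'' in Theorem \ref{reflection}?
\end{question}

The restriction to regular $\kappa$ in Theorem \ref{main} is necessary, by the singular step of Fleissner's theorem \cite{Fle74}. The hypothesis on non-reflecting sets holds in $L$ whenever there is no weakly compact cardinal below $\kappa$ \cite{Jen72}. It was used only in Lemma \ref{growth}.

\begin{question}
Is it consistent with GCH that every stationary subset of $S^2_0$ reflects and some normal Moore space is $\aleph_2$-cwH but not $\aleph_3$-cwH?
\end{question}

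\end{document}
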